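# The minimum area of a Finsler Klein bottle with a given systole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a Klein bottle $K$ with a Finsler metric that need not be reversible, we prove the sharp inequality $\operatorname{area}(K)\ge \frac{15}{8\pi}\operatorname{sys}(K)^2$ for the Holmes–Thompson area. We also show that the least area of a Finsler Möbius band filling the circle of length $2\pi$ is $7\pi/4$. This is smaller than the area of the hemisphere, so the filling area conjecture for directed metrics, formulated by Cossarini, is false. The lower bounds are proved by turning the metric into a billiards system and dropping its beams one at a time.

## 1. Introduction

Let $X$ be a compact surface. A *Finsler metric* on $X$ is a continuous function $F:TX\to[0,\infty)$ whose restriction to each tangent plane is a possibly asymmetric norm. It is *reversible* if $F(-v)=F(v)$ for all $v$. Metrics that are not assumed reversible are also called *directed*. Write $B_x\subset T_x^*X$ for the dual unit ball at $x$. We compare two quantities:

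- the *Holmes–Thompson area* $\operatorname{area}(X)=\frac1\pi\operatorname{vol}(X)$, where $\operatorname{vol}(X)=\int_X|B_x|\,dx$, and
- the *systole* $\operatorname{sys}(X)$, which is the least length of a noncontractible oriented loop.

We say that $X$ *fills* a Riemannian circle $C$ if $\partial X=C$ and $d_X(p,q)\ge d_C(p,q)$ for all $p,q\in C$. The filling is *isometric* if equality always holds.

Gromov [9] conjectured that the hemisphere has the least area among orientable Riemannian fillings. This is known in genus at most one [2, 9]. Ivanov [11] proved that the hemisphere is minimal among all Finsler disks, reversible or not.

For the Klein bottle, Bavard [3] found the optimal Riemannian systolic constant $2\sqrt2/\pi$. Sabourau and Yassine [14] conjectured the constant for reversible Finsler metrics. Cossarini proved their conjecture, together with a filling theorem.

**Theorem 1.1** ([4]). *If $K$ is a reversible Finsler Klein bottle, then $\operatorname{area}(K)\ge\frac2\pi\operatorname{sys}(K)^2$. If $X$ is a reversible Finsler Möbius band that isometrically fills the circle of length $2\pi$, then $\operatorname{area}(X)\ge2\pi$. Both bounds are sharp.*

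His proof rests on the Crofton formula, which fails for directed metrics. The optimal directed constant of the torus is $3/(2\pi)$, by Álvarez Paiva, Balacheff and Tzanev [1], and a treatment of the projective plane is sketched in [4]. For the Klein bottle, the best bound we know of is $4/(3\pi)$, which follows from Theorem 1.1 by the Rogers–Shephard symmetrization used in [1]. We determine the optimal constant.

**Theorem 1.2.** *If $K$ is a Finsler Klein bottle, then*
$$\operatorname{area}(K)\ge\frac{15}{8\pi}\operatorname{sys}(K)^2 .$$
*There is a metric for which equality holds.*

Cossarini [4] also formulated the filling area conjecture for directed metrics on surfaces of arbitrary topology, along with a discrete version. Our second result disproves it.

**Theorem 1.3.** *If $X$ is a Finsler Möbius band that fills the circle of length $2\pi$, then*
$$\operatorname{area}(X)\ge\frac{7\pi}{4}.$$
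*There is an isometric filling for which equality holds.*

Approximating the extremal metric from above gives smooth, strongly convex fillings of area less than $2\pi$. The discrete conjecture fails for a band of $20$ triangles cut from the triangular grid (Proposition 4.2). Gromov's original conjecture is not affected.

Our strategy has a parallel in Zhu's work [17] on the triangular-grid billiards of Defant and Jiradilok [7]. Zhu enlarges the class of grid polygons until a trajectory can be dropped along with the panes it hits, and then inducts on the perimeter. Billiard trajectories are strands of Postnikov's plabic graphs [13], and Cossarini [4] observed that such strands model directed metrics.

We cut $K$ into an annulus and encode it as a billiards system in a class closed under a similar operation. We then drop beams that return to the side they came from, lowering the perimeter each time. Unlike Zhu, we allow the remaining beams to be reconnected, and we control the lengths of loops instead.

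Section 2 introduces these systems and proves the dropping theorem. Section 3 proves both lower bounds, Section 4 constructs the equality cases, and Section 5 lists some open questions.

## 2. Preliminaries

We will describe a billiards system only through the distances between its boundary points. The correspondence between permutations and Monge arrays used below is familiar; see [12, 16].

**Definition 2.1.** A *table* on a finite cyclically ordered set is a real function $d$ on ordered pairs with $d(p,p)=0$. A *side* is a pair $e=(p,p')$ of consecutive points, and its *width* is $|e|=d(p,p')+d(p',p)$. For sides $e=(p,p')$ and $f=(q,q')$, put
$$\mu_d(e,f)=d(p,q)+d(p',q')-d(p,q')-d(p',q),$$
and let $\bar d(e,f)$ be the average of these four values of $d$. The table is *Monge* if $\mu_d(e,f)\ge0$ whenever $e\ne f$.

If the arcs $A=[p,p']$ and $A'=[q,q']$ have no common side, telescoping gives
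$$d(p,q)+d(p',q')-d(p,q')-d(p',q)=\sum_{e\subset A,\ f\subset A'}\mu_d(e,f).\tag{2.1}$$
In particular,
$$\sum_{f\ne e}\mu_d(e,f)=\sum_{f\ne e}\mu_d(f,e)=|e|.\tag{2.2}$$
By (2.1), a Monge table satisfies the triangle inequality, and its restrictions to subsets are Monge. Distances between boundary points of a Finsler disk, or of a directed graph drawn in a disk, form a Monge table, because two paths that meet can exchange their tails.

Define
$$\langle d,d'\rangle=\sum_{e\ne f}\bar d(e,f)\,\mu_{d'}(e,f),\qquad Q(d)=\langle d,d\rangle .$$
This pairing is symmetric. Indeed, the sum over all pairs $(e,f)$ is symmetric by summation by parts in each variable, and the term with $f=e$ is $-|e|_d\,|e|_{d'}/4$. We use this symmetry as Croke and Dairbekov [6] use the symmetry of the intersection form; see also [5].

**Lemma 2.2.** *Let $d$ and $d'$ be Monge tables.*

1. *If $d\le d'$, then $Q(d)\le Q(d')$.*
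2. *Adding a potential $\varphi(q)-\varphi(p)$ to $d(p,q)$ does not change $Q(d)$.*
3. *Deleting a point whose two adjacent sides have total width $W$ changes $Q(d)$ by at most $2W^2$.*

*Proof.* For (1), we have $\langle d,d\rangle\le\langle d',d\rangle=\langle d,d'\rangle\le\langle d',d'\rangle$. Part (2) follows from symmetry, since a potential has $\mu=0$.

For (3), fix a point $o$ and add the potential $d(o,p)-d(o,q)$, so that $d\ge0$. By (2.2), the pairs involving either of the two sides have total $\mu_d$ at most $2W$. When the sides merge, their values of $\mu_d$ against any other side add, and the coefficient $\bar d$ changes by at most $W$. The two pairs formed by the sides themselves disappear, and their coefficients lie in $[0,W]$. ∎

The link with area is a theorem of Ivanov [11, Section 3]. Let $D$ be a disk with a smooth, strongly convex Finsler metric, not necessarily reversible. Let $p_1,\dots,p_m\in\partial D$ be in cyclic order, and put $f_i=d_D(p_i,\cdot)$. Then
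$$\sum_{i \bmod m}\oint_{\partial D}f_i\,df_{i+1}\le2\operatorname{vol}(D).\tag{2.3}$$

**Lemma 2.3.** *In this setting, let $d$ be the table of distances between the $p_i$. Let $\lambda_e$ be the sum of the lengths, in both directions, of the boundary arc corresponding to the side $e$. Then*
$$Q(d)\le2\operatorname{vol}(D)+3\sum_e\lambda_e^2 .$$

*Proof.* For $e=(p_i,p_{i+1})$, put $u=(f_i+f_{i+1})/2$ and $g=f_{i+1}-f_i$. Then $\oint f_i\,df_{i+1}=\oint u\,dg$.

On an arc $f\ne e$, the function $g$ is nondecreasing by the Monge property, its increment is $\mu_d(e,f)$, and $u\ge\bar d(e,f)-\lambda_f$. On the arc $e$, we have $0\le u\le\lambda_e$, and $g$ has variation at most $2\lambda_e$. Summing over $e$ and using (2.2), we see that the left side of (2.3) is at least $Q(d)-3\sum\lambda_e^2$. ∎

We now pass to the Klein bottle $K=\mathbb R^2/G$, where $G$ is generated by
$$\alpha(x,y)=(x+1,-y),\qquad\beta(x,y)=(x,y+1).$$
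Let $S=[0,1]\times\mathbb R$. We call the sets $\alpha^jS$ *strips*. A *marking* is a nonempty, locally finite, $G$-invariant subset of $\mathbb Z\times\mathbb R$. A *pane* is a vertical segment between consecutive marked points. Let $V$ be the set of marked points of $S$, and let $V_M=V\cap([0,1]\times[0,M])$ for $M\in\mathbb N$, ordered cyclically around the rectangle. The sides of $V_M$ are panes, apart from two *end sides* at the top and bottom.

**Definition 2.4.** A *periodic table* consists of a marking and a $\beta$-invariant function $d:V\times V\to\mathbb Z$ that restricts to a Monge table on every $V_M$. Its *perimeter* $\operatorname{perim}(d)$ is the number of $G$-orbits of panes. Its *volume* is
$$\operatorname{vol}(d)=\liminf_{M\to\infty}\frac{Q(d|_{V_M})}{2M}.$$

We transport $d$ to all strips using $\alpha$. A *chord* is a strip together with an ordered pair of its marked points, so each chord has a length. A *chain* is a sequence of chords, each starting where the previous one ends. Let $\rho(p,q)$ be the infimum of the lengths of chains from $p$ to $q$.

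Fix $k\in\{1,2\}$ for the rest of the paper, and put
$$G_k=\{(\beta^m\alpha)^{\pm1}: m\in\tfrac2k\mathbb Z\}.$$
The case $k=2$ will give Theorem 1.2, and the case $k=1$ will give Theorem 1.3.

**Definition 2.5.** Let $s\ge1$. A periodic table is *$s$-large* if every marked point $p$ satisfies

- (L1) $\rho(p,p)\ge0$;
- (L2) $\rho(p,\beta^Mp)\ge Ms$ for all $M\ge1$; and
- (L3) $\rho(p,gp)\ge s$ for all $g\in G_k$.

Condition (L1) makes $\rho$ finite. Given (L1), it suffices to check (L2) at one point, because by subadditivity (L2) is equivalent to $\lim_M\rho(p,\beta^Mp)/M\ge s$.

We record two facts about an $s$-large table. First, $\beta^{-1}$ is conjugate to $\beta$, so $\rho(p,\beta p)+\rho(\beta p,p)\ge2s$. Hence, if all panes have width at most $1$, the perimeter is at least $2s\ge2$.

Second, suppose all panes have width at most $1$, and unmark one $G$-orbit of points. The table stays $s$-large, since there are fewer chains. The set $V_M$ loses $2M+O(1)$ points, and the end sides have bounded width. By Lemma 2.2(3),
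$$\text{unmarking one orbit raises the volume by at most }8.\tag{2.4}$$

**Definition 2.6.** A *generalized billiards system*, or simply a *system*, is a periodic table in which every pane has width $1$ and receives the same two lengths from both strips containing it.

In a system, each pane $e$ of $S$ has exactly one pane $f\ne e$ with $\mu_d(e,f)\neq0$, and then $\mu_d(e,f)=1$. Uniqueness follows from (2.2) and integrality. If there were no such pane, every translate of $e$ in $V_M$ would contribute $1$ to the width of an end side, which is impossible for large $M$. The same argument applies with the two variables exchanged.

Thus $e\mapsto f$ is a permutation of the panes of $S$ commuting with $\beta$. We call it the *billiards permutation*, and we call $e\to f$ a *beam*. A beam is *returning* if $e$ and $f$ lie on the same boundary line of $S$. Its *span* is then the difference between their positions, so adjacent panes give span $1$.

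The next lemma repairs a table whose panes do not match.

**Lemma 2.7.** *Let $d$ be an $s$-large periodic table of perimeter $n$ in which every pane has width at most $1$ in at least one strip containing it. Then there is an $s$-large system $d'$ of perimeter $n'\le n$ with $\operatorname{vol}(d')\le\operatorname{vol}(d)+8(n-n')$.*

*Proof.* For $p,q\in V$, let $d_1(p,q)$ be the least cost of a sequence of steps from $p$ to $q$. A step is either a chord of $S$, at the cost given by $d$, or a pane of $S$, at the cost given by $\rho$. Then $\rho\le d_1\le d$, with $d_1=\rho$ on panes.

We claim that $d_1$ is Monge. Let $p,p',q,q'$ be in cyclic order, and take optimal sequences from $p$ to $q$ and from $p'$ to $q'$. Either they share a point, or two of their steps have interleaved endpoints. In the second case neither step is a pane, so (2.1) for $d$ applies to them. In both cases we can exchange tails without raising the total cost, which proves the claim.

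Hence $d_1$ is an $s$-large periodic table, and $\operatorname{vol}(d_1)\le\operatorname{vol}(d)$ by Lemma 2.2(1). Its panes have matching lengths and width $0$ or $1$.

If a pane has width $0$, unmark the orbit of one of its endpoints. By the triangle inequality, the lengths of the merged pane are the sums of the lengths of its two parts, in both strips. So the panes still match and have width $0$ or $1$. Repeat until all widths are $1$, and apply (2.4). ∎

Next we shorten a returning beam by moving a crossing through the cut. This move is a version of the cyclic shift of affine permutations (see [8]), and it plays the role of Thurston's sliding of a strand to the boundary [15].

**Lemma 2.8.** *Let $d$ be an $s$-large system that has a returning beam, and suppose the least span of such a beam is $\sigma\ge2$. Then there is an $s$-large system $\tilde d$ with the same marking that has a returning beam of span $\sigma-1$ and satisfies $\operatorname{vol}(\tilde d)\le\operatorname{vol}(d)$.*

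*Proof.* Let $e\to f$ have span $\sigma$. Let $e'$ be the pane next to $e$ in the direction of $f$, let $v$ be their common endpoint, and let $e'\to f'$ be the beam from $e'$. By minimality of $\sigma$, the panes $e,e',f,f'$ are distinct and occur in this order around the boundary. In other words, the two beams cross.

Let $J$ be the set of marked points on the arc between $f$ and $f'$ that avoids $e$. It contains one endpoint of each of $f$ and $f'$, and it contains neither $v$ nor a neighbor of $v$. Let $\chi$ be the indicator function of $\{v\}\times J$. Then $\mu_\chi$ equals $1$ on $(e,f)$ and $(e',f')$, equals $-1$ on $(e,f')$ and $(e',f)$, and vanishes elsewhere.

Subtracting $\chi$ from $d$ therefore replaces the two beams by $e\to f'$ and $e'\to f$. It preserves the Monge property and the lengths of panes. Since $\bar\chi=1/4$ on all four pairs, in any $V_M$ containing the four panes we have
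$$Q(d-\chi)-Q(d)=-\langle\chi,\ d+(d-\chi)\rangle=-1 .$$
Do this for all $\beta$-translates. They involve different beams, because the perimeter is at least $2$. The boundedly many translates near the ends of $V_M$ change $Q$ by $O(1)$, so the volume falls by $1/2$.

Let $\hat v=\alpha^{\pm1}v$ be the copy of $v$ on the other boundary line of $S$, and consider the two beams arriving at the panes adjacent to $\hat v$. Neither starts at one of these two panes, since the beams starting on that line are unchanged and none has span $1$. If the two beams do not cross, make them cross by the reverse operation with the variables exchanged. That is, add the indicator function of $J'\times\{\hat v\}$ and its translates, where $J'$ is the arc between their starting panes that avoids $\hat v$. This raises the volume by $1/2$.

Call the resulting system $\tilde d$. It has the beam $e'\to f$ of span $\sigma-1$, and $\operatorname{vol}(\tilde d)\le\operatorname{vol}(d)$. It remains to show that $\tilde d$ is $s$-large.

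Let $u$ be a neighbor of $\hat v$, and let $x\ne\hat v$. By (2.1), the quantity $\tilde d(x,u)+\tilde d(u,\hat v)-\tilde d(x,\hat v)$ counts the beams that arrive at the pane $u\hat v$ from the arc between $x$ and $u$ avoiding $\hat v$. Since the two arriving beams cross, this number is zero for at least one neighbor. So for each $x\ne\hat v$ there is a neighbor $u$ with
$$\tilde d(x,\hat v)=\tilde d(x,u)+\tilde d(u,\hat v).\tag{2.5}$$

Call a chord *cheap* if it is a $G$-translate of a chord of $S$ starting at $v$. Only cheap chords can be shorter for $\tilde d$ than for $d$. Ignore chords from a point to itself, and suppose that a cheap chord $y\to z$ in a chain is preceded by $x\to y$.

- If the two chords lie in the same strip, merge them into $x\to z$.
- Otherwise, $x\to y$ is a translate of a chord of $S$ ending at $\hat v$. Split it into $x\to u\to y$ by (2.5). Transfer the pane $u\to y$ to the other strip, where it has the same length, and merge it with the chord that follows it.

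Neither operation raises the $\tilde d$-length. Each lowers the number of cheap chords, since $u$ is not in the orbit of $v$.

For (L2), start the chain at a point outside the orbit of $v$. Every cheap chord then has a predecessor, so all of them can be removed. For (L1) and (L3), read a chain from $p$ to $gp$ cyclically, so that its first chord is preceded by the $g^{-1}$-translate of its last. The same operations produce a chain from some $p'$ to $gp'$ with no cheap chord. In each case, the required bound follows from the one for $d$. ∎

We can now drop a beam. This is our counterpart of Zhu's cycle-dropping theorem [17].

**Theorem 2.9.** *Let $d$ be an $s$-large system of perimeter $n$ that has a returning beam. Then there is an $s$-large system $d'$ of perimeter $n'<n$ with*
$$\operatorname{vol}(d')\le\operatorname{vol}(d)+8(n-n').$$

*Proof.* By repeated use of Lemma 2.8, we may assume that some beam joins two adjacent panes $e$ and $f$. Unmark the orbit of their common endpoint. This removes the beam and merges the two panes. By (2.2), the width of the merged pane in $S$ is $2-\mu_d(e,f)-\mu_d(f,e)\le1$. Now apply (2.4) and Lemma 2.7. ∎

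## 3. The area of a Klein bottle

Both lower bounds follow from a single statement.

**Theorem 3.1.** *Let $F$ be a Finsler metric on $K$. Suppose that every path in $\mathbb R^2$ from a point $p$ to $gp$, with $g\in G_k\cup\{\beta^{\pm1}\}$, has length at least $1$. Then*
$$\operatorname{vol}(K)\ge2-\frac1{4k}.$$

We will approximate the metric $NF$ by a periodic table whose perimeter has order $N$ and whose volume has order $N^2$. Dropping all returning beams costs only $O(N)$. We then estimate the volume of the remaining system directly.

**Lemma 3.2.** *Under the hypothesis of Theorem 3.1, every path from $p$ to $\beta^Mp$ with $M\ge1$ has length at least $M$.*

*Proof.* Suppose not. Among all counterexamples, for all $M$, choose one whose length exceeds the infimum by less than $1$. Then $M\ge2$.

Hopf's chord theorem [10] states that a plane continuum containing two points that differ by a vector $v$ also contains two points that differ by $v/M$. So the path contains points $q$ and $\beta q$, and the subpath between them has length at least $1$. Remove this subpath and translate the remaining tail by $\beta^{\mp1}$. We obtain a path from $p$ to $\beta^{M\mp1}p$ that is shorter by at least $1$. It is again a counterexample, which is a contradiction. ∎

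**Lemma 3.3.** *Suppose in addition that $F$ is smooth and strongly convex. There is a constant $C$ such that, for every $\varepsilon\in(0,1)$ and all sufficiently large integers $N$, there is an $N$-large periodic table $d$ whose panes have width at most $1$ and which satisfies*
$$\operatorname{perim}(d)\le CN,\qquad\operatorname{vol}(d)\le N^2(\operatorname{vol}(K)+C\varepsilon).$$

*Proof.* Throughout, $C$ denotes constants depending only on $F$. Let $d_S$ be the distance measured by paths in $S$. Choose a locally finite, $\beta$-invariant graph $\Gamma$ embedded in $S$ with the following properties:

- $\Gamma$ contains $\partial S$, its vertices on $\partial S$ come from a marking, and its edges on $\partial S$ have length at most $\varepsilon$ in each direction;
- any two vertices $p,q\in\partial S$ are joined by a path in $\Gamma$ of length at most $(1+\varepsilon)d_S(p,q)+\varepsilon$.

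To obtain $\Gamma$, take a sufficiently fine periodic net, join its points at distance at most $2$ by nearly shortest polygonal paths, and add the intersection points as vertices. The second property follows by cutting a shortest path into pieces of length at most $1$.

Give each oriented edge of $F$-length $\ell$ the integer length $\lceil N\ell\rceil$. For large $N$, this is at most $(1+\varepsilon)N\ell$. Subdivide each boundary edge with lengths $(i,j)$ into $i$ panes with lengths $(1,0)$ and $j$ panes with lengths $(0,1)$, doing so $G$-equivariantly. Let $d$ be the resulting graph distance between the endpoints of the panes. It is a periodic table with widths at most $1$ and perimeter at most $CN$, and
$$d/N\le(1+C\varepsilon)d_S+C\varepsilon.\tag{3.1}$$

A chain from $p$ to $gp$ gives a closed walk in the image of $\Gamma$ in $K$. After backtracks are removed, this walk consists of whole edges of $\Gamma$, so its integer length is at least $N$ times its $F$-length. The hypothesis and Lemma 3.2 show that $d$ is $N$-large.

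Now restrict to $V_M$ and let $M\to\infty$. By (2.2), both $\mu_{d/N}$ and $\mu_{d_S}$ have total mass at most $CM+O(1)$. Applying (3.1) twice and using the symmetry of the pairing, we get
$$Q(d/N)\le(1+C\varepsilon)^2Q(d_S)+C\varepsilon M+O(1).$$
Choose a smooth disk $D$ between $[0,1]\times[0,M]$ and $[0,1]\times[-1,M+1]$, with ends of fixed shape. Since $d_S\le d_D$, Lemmas 2.2(1) and 2.3 give
$$Q(d_S)\le2M\operatorname{vol}(K)+C\varepsilon M+O(1).$$
Dividing by $2M$ finishes the proof. ∎

When there are no returning beams, the beams in each direction form a periodic wiring diagram. Let $w$ be a bijection of $\mathbb Z+\frac12$ with $w(x+n)=w(x)+n$. For $i,j\in\mathbb Z$, put
$$c_w(i,j)=\#\{x>i: w(x)<j\}+\#\{x<i: w(x)>j\}.$$
The first count minus the second equals $j-i$ plus a constant. Call $w$ *centered* if this constant is $0$. In that case $c_w(i,j)\ge|i-j|$, with equality when $|i-j|$ is large.

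Let $\bar c_w(x,y)$ be the average of the four values $c_w(x\pm\frac12,y\pm\frac12)$, and set
$$\Sigma(w)=\sum_{x\bmod n}\bar c_w(x,w(x)).$$

**Lemma 3.4.** *Let $w$ be centered with $n\ge4$, and let $\gamma$ and $t$ be integers. Suppose $c_w(i,j)\ge t$ whenever $i+j\in\gamma+\frac{2n}k\mathbb Z$. Put $\tau=\max(t/2-1,0)$. Then*
$$\Sigma(w)\ge4\tau\min(k\tau,\ n/2-2).$$

*Proof.* We may assume $t\ge3$. Let $r=\min(t,\lfloor n/k\rfloor)$. For each $z\in\gamma+\frac{2n}k\mathbb Z$, let $I_z$ be the closed interval with center $z/2$ and length $r_z\in\{r-1,r\}$, where $r_z\equiv z\pmod2$. These intervals have integer endpoints and disjoint interiors, and there are $k$ of them per period.

Let $w'(x)=z-x$ on $I_z$, and let $w'(x)=x$ outside the intervals. If $i,j\in I_z$, then $c_{w'}(i,j)=r_z-|i+j-z|$. For all other pairs, $c_{w'}(i,j)=|i-j|$. Since $c_w$ changes by $1$ when $j$ does, we have $c_w(i,j)\ge t-|i+j-z|$. Therefore $c_w\ge c_{w'}$, and
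$$\Sigma(w)\ge\sum_{x\bmod n}\bar c_{w'}(x,w(x))=\sum_{x\bmod n}\bar c_w(x,w'(x))\ge k(r-1)(t-1).$$

The middle equality is a double count of the pairs formed by a wire of $w$ and a wire of $w'$, up to translation by $n$. A pair has weight $1$ if the wires cross, $1/2$ if they share an endpoint, and $0$ otherwise. The last inequality keeps only those $x$ that lie in some $I_z$.

Finally, $k(r-1)\ge\min(2k\tau,n-4)$ and $t-1\ge2\tau$. ∎

The next proposition is the base case of our induction.

**Proposition 3.5.** *Let $s\ge2$, and let $d$ be an $s$-large system with no returning beam. Then*
$$\operatorname{vol}(d)\ge\Big(2-\frac1{4k}\Big)(s-2)^2 .$$

*Proof.* Let $n=\operatorname{perim}(d)\ge2s$. Label the marked points on the left and right lines of $S$ by $L_i$ and $R_j$, in order of height.

By (2.1), $d$ is additive along each line in each direction. The upward length of one period is the same on the two lines, by the triangle inequality applied over many periods. The upward length on the right equals the downward length on the left, since the panes match. So all these lengths equal $n/2$. After adding a $G$-invariant potential, we may assume that every pane has length $1/2$ in both directions. This affects neither the volume nor Definition 2.5, and we no longer need integrality.

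The beams from left to right define a bijection $w^+$ of $\mathbb Z+\frac12$. Shift the labels $R_j$ so that it is centered. By (2.1), the difference $d(L_i,R_j)-d(L_{i+1},R_j)$ equals $\frac12$ if $j>w^+(i+\frac12)$ and $-\frac12$ otherwise. The function $\frac12c_{w^+}$ has the same differences in $i$, and the same reasoning applies to $j$. Hence there is a constant $h^+$ with
$$d(L_i,R_j)=h^++\tfrac12c_{w^+}(i,j).$$
In the same way, $d(R_j,L_i)=h^-+\frac12c_{w^-}(j,i-\kappa)$ for a constant $h^-$, an integer $\kappa$, and a centered bijection $w^-$. Put $h=h^++h^-$.

Let $e$ and $f$ be the end sides of $V_M$, with $M$ large. The formulas above give $\mu_d(e,f)+\mu_d(f,e)=2h$, so $h\ge0$. On both pairs $\bar d=Mn/2+O(1)$, so they contribute $Mnh+O(1)$ to $Q$. The remaining pairs contribute
$$M\big(nh+\tfrac12\Sigma(w^+)+\tfrac12\Sigma(w^-)\big)+O(1).$$
Thus
$$\operatorname{vol}(d)=nh+\tfrac14\Sigma(w^+)+\tfrac14\Sigma(w^-).$$

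There is an integer $\gamma$ with $\beta^m\alpha L_i=R_{\gamma+mn-i}$ for all $i$ and $m$. Let $t^+$ be the minimum of $c_{w^+}(i,j)$ over $i+j\in\gamma+\frac{2n}k\mathbb Z$. Condition (L3) gives $h^++t^+/2\ge s$. Define $t^-$ in the same way using the inverse elements of $G_k$, and put $\tau_\pm=\max(t^\pm/2-1,0)$ and $u=s-2$. Lemma 3.4 gives
$$\operatorname{vol}(d)\ge2uh+\tau_+\min(k\tau_+,u)+\tau_-\min(k\tau_-,u),$$
where $h+\tau_++\tau_-\ge2u$.

Every $\tau\ge0$ satisfies $\tau\min(k\tau,u)\ge u\tau-u^2/(4k)$. If $k\tau_+\ge u$ or $k\tau_-\ge u$, the loss of $u^2/(4k)$ occurs at most once, so
$$\operatorname{vol}(d)\ge u(h+\tau_++\tau_-)-\frac{u^2}{4k}\ge\Big(2-\frac1{4k}\Big)u^2.$$
Otherwise the last two terms are $k\tau_\pm^2\ge2u\tau_\pm-u^2$, so
$$\operatorname{vol}(d)\ge2u(h+\tau_++\tau_-)-2u^2\ge2u^2. \qquad\blacksquare$$

*Proof of Theorem 3.1.* Approximating $F$ uniformly from above, we may assume that it is smooth and strongly convex. Take the table given by Lemma 3.3 and turn it into a system by Lemma 2.7. Apply Theorem 2.9 as long as a returning beam exists. The perimeter decreases each time, so the process stops, and the total increase in volume is at most $8CN$. By Proposition 3.5,
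$$\Big(2-\frac1{4k}\Big)(N-2)^2\le N^2(\operatorname{vol}(K)+C\varepsilon)+8CN .$$
Divide by $N^2$, let $N\to\infty$, and then let $\varepsilon\to0$. ∎

*Proof of the inequalities in Theorems 1.2 and 1.3.* For Theorem 1.2, scale the systole to $1$ and take $k=2$.

For Theorem 1.3, scale the circle $C$ to length $2$. Identifying each $p\in C$ with its antipode $-p$ turns $X$ into $K$, with seam $\{y=0\}$. A loop crossing the seam transversally an odd number of times splits into an odd number of paths in $X$. These run from $p_i$ to $q_i$, where $p_{i+1}=-q_i$. Applying the antipodal map to every second pair $(p_i,q_i)$ gives a sequence of points of $C$ leading from $p_1$ to $-p_1$. So the loop has length at least $\sum_i d_C(p_i,q_i)\ge1$. This applies to the classes of $\beta^{\pm1}$ and of all elements of $G_1$.

The glued metric may be discontinuous along the seam. Interpolating with a fixed larger metric in a thin neighborhood of the seam makes it continuous, shortens no curve, and adds arbitrarily little volume. Theorem 3.1 with $k=1$ now gives $\operatorname{vol}(X)\ge7/4$. After rescaling, this is the claimed inequality. ∎

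## 4. Equality cases

Put $\theta=1/(2k)$ and
$$u(y)=\min\Big(1,\ \frac2\theta\operatorname{dist}\big(y,\tfrac1k\mathbb Z\big)\Big).$$
Let $F_k$ be the metric whose dual unit ball at $(x,y)$ is
$$B_y=\Big\{(\xi,\eta):\ -1+(2-\theta)|\eta|\le\xi\le1-\theta\max(|\eta|,u(y))^2\Big\}.$$
These are convex bodies containing the origin in their interiors. They vary continuously and are $G$-invariant, so $F_k$ is a Finsler metric on $K$. Where $u=1$, the ball is the triangle with vertices $(-1,0)$ and $(1-\theta,\pm1)$. Every $B_y$ contains this triangle.

**Proposition 4.1.** *The metric $F_k$ has volume $2-\frac1{4k}$. The metric $F_2$ has systole $1$. Cutting $(K,F_1)$ along $\{y=0\}$ gives an isometric filling of the circle of length $2$.*

*Proof.* Integrating over $|\eta|\le1$ gives $|B_y|=2-\theta+\frac{4\theta}3(1-u(y)^3)$. Hence the volume is $2-\theta+k\theta^2=2-\frac1{4k}$.

Consider a path from $p$ to $gp$, where $g=\beta^m\alpha^j\ne1$. The vertices of the triangle show that its length is at least $|j|$ if $j<0$, at least $|m|$ if $j=0$, and at least $2(1-\theta)\ge1$ if $j\ge2$.

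Now suppose $j=1$ and $m\in\frac2k\mathbb Z$. The axis $y=m/2$ of $g$ lies at a height in $\frac1k\mathbb Z$. Let $z$ be the greatest distance from the path to this axis. By changing the base point of the corresponding loop, we may assume that it is attained at $p$, so the displacement of the path is $(1,\pm2z)$.

Put $u_0=\min(1,2z/\theta)$. Along the path we have $u\le u_0$, so both covectors $(1-\theta u_0^2,\pm u_0)$ lie in $B_y$. The length is therefore at least
$$1-\theta u_0^2+2zu_0\ge1 .$$

For $k=2$, we have covered every $g\ne1$. Vertical loops have length $1$, so the systole is $1$.

For $k=1$, the cut surface is $(\mathbb R\times[0,1])/\langle\beta\alpha\rangle$. Its boundary is $\mathbb R/2\mathbb Z$, with unit speed in both directions. A path from a boundary point $p=(x,0)$ to its antipode lifts to a path ending at $\alpha^jp$ with $j$ odd, or at $\beta\alpha^jp$ with $j$ even. So it has length at least $1$. A shortcut between any two boundary points could be extended along the boundary to a path of this kind of length less than $1$. Hence the filling is isometric. ∎

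This completes the proofs of Theorems 1.2 and 1.3.

The saving can already be seen in the triangular grid. In the terminology of [4], a *fine surface* is a triangulated surface with oriented edges and no cyclically oriented triangle. An edge has length $1$ along its orientation and $0$ against it. Let $C_{a,b}$ denote a cycle of length $a$ in one direction and $b$ in the other. Cossarini's *fine filling area conjecture* states that an isometric fine filling of $C_{a,b}$ needs $2ab-a-b$ triangles.

**Proposition 4.2.** *Let $1\le r<n$ with $n-r$ even. There is a fine Möbius band with $rn$ triangles that isometrically fills a cycle $C_{r,n-r}$.*

For $r=2$ and $n=10$, this gives $20$ triangles, while the conjectured minimum is $22$.

*Proof.* Take the triangular grid with vertices $(x,y)$, where $y\in\{0,\dots,r\}$ and $x\in\mathbb Z+y/2$. Its quotient by $(x,y)\mapsto(x+n/2,\,r-y)$ is a Möbius band with $rn$ triangles and $n$ boundary edges.

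First give an edge with displacement $(z,z')$ the length
$$\ell(z,z')=\max(-z,\ |z'|/2)+rz/n .$$
The two lengths of each edge are nonnegative and sum to $1$. Each triangle has perimeter $1$ in one direction and $2$ in the other. The boundary has lengths $r$ and $n-r$.

Since $\ell$ is sublinear, the length of a path is at least the value of $\ell$ on its displacement. A lifted path between boundary vertices has displacement $(z,0)$ or $(z,r)$. In the first case, it is no shorter than the boundary path with displacement $z$. In the second case, the boundary path with displacement $z+n/2$ has the same endpoints in the quotient, and $\ell(z,r)\ge\ell(z+n/2,0)$ because $r\le n$. So the filling is isometric.

On every edge, $\ell$ is congruent modulo $1$ to the increment of $\psi=(r/n-1)x$. The fractional part of $\psi$ is defined on the quotient, because $n-r$ is even. Subtracting its increment makes each length $0$ or $1$. This preserves the lengths of closed walks and the isometric property, so we obtain the required fine surface. ∎

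The rows of this band carry the closed horizontal trajectories of triangular-grid billiards. Dropping the outermost one removes $2n$ triangles and replaces $r$ by $r-2$. Near $r=n/2$, the conjectured minimum $2r(n-r)-n$ barely changes under this replacement, so the band soon beats it.

## 5. Future Directions

Our fillings are both nonorientable and nonreversible. Theorem 1.1 shows that nonreversibility is necessary for a Möbius band, but the role of orientability is unclear.

**Question 5.1.** Does some orientable Finsler surface fill the circle of length $2\pi$ with area less than $2\pi$?

One cross-cap saves exactly one eighth of the area of the hemisphere, and further cross-caps may save more.

**Question 5.2.** What is the infimum of the areas of all Finsler fillings of the circle of length $2\pi$?

Finally, Theorem 2.9 loses a bounded amount of volume for each pane removed. This is harmless in the limit, but it prevents us from obtaining exact discrete results.

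**Question 5.3.** What is the least number of triangles in a fine Möbius band that isometrically fills $C_{a,b}$?
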